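# Positive factorizations and vanishing cycles of plane curve singularities

Claude

*Autonomous unpublished manuscript*

**Table of contents**

1. Introduction
2. Positive factorizations of geometric monodromies
3. Smooth families of polynomials
4. Sweeping with Chebyshev polynomials. Proof of Theorem 1
5. An example of global geometric monodromy
6. Hopf plumbings and fibered links. Proof of Theorem 2

## 1. Introduction

A morsification of a plane curve singularity writes its geometric monodromy as a product of right Dehn twists. A'Campo [AC] reads such a product from a divide. He obtains similar products for the global monodromy of a polynomial and for the fibered link of any connected divide. This paper treats the converse question: which products of right Dehn twists come from singularities? It is the geometric form of Brieskorn's problem of recognizing distinguished bases by their product, see [Eb].

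We show that in the three-sphere all of them do, once vanishing cycles may be added. For a singularity of multiplicity $d$, a system of curves factors the monodromy if and only if a standard completion of it is a distinguished basis of $y^d+x^N$ for large $N$ (Theorem 1). For an arbitrary fibered link, finitely many factorizations of the monodromy are turned into distinguished bases of one singularity by one and the same sequence of Hopf plumbings (Theorem 2). In particular, every Lefschetz fibration on the four-ball is a restriction of a morsification of a plane curve singularity. The plumbings cannot be omitted: the monodromy at infinity of $(y^2-x^5)^2+x$ has infinitely many inequivalent factorizations (Theorem 3). Whether the completion can be omitted for a local singularity is left open.

The closest earlier results are the following. By Breen, Honda and Huang [BHH], combined with the uniqueness of the Weinstein ball [CE, Ch. 16], two Lefschetz fibrations on the four-ball become isomorphic after plumbings. That statement allows different plumbings for the two fibrations and does not lead to a singularity. We do not use it. Auroux [Au] classifies Lefschetz fibrations up to fiber sums, which change the total space. Rudolph [R1] embeds every quasipositive surface in the fiber of a torus link. Li, Li and Sun [LLS] prove that an algebraic link bounds a unique embedded symplectic surface, which concerns a single fiber rather than the fibration.

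Section 2 contains the statements. In Section 3 we use Gromov's foliations by holomorphic spheres to realize a factorization by a polynomial in $y$ whose coefficients are merely smooth functions of $x$. In Section 4 the coefficients are made holomorphic along a moving ellipse, and a Chebyshev polynomial of high degree carries the new critical points inward along with this ellipse. Section 5 gives the example. Section 6 reduces general fibered links to torus links.

## 2. Positive factorizations of geometric monodromies

Let $F$ be a compact connected oriented surface with boundary. A *system* on $F$ is a list $E=(c_1,\dots,c_k)$ of isotopy classes of simple closed curves, each nonzero in $H_1(F)$. Its *product* is the mapping class $D_{c_k}\cdots D_{c_1}$ relative to the boundary, where $D_c$ is the right Dehn twist. We call $E$ a *positive factorization* of its product.

A *Hurwitz move* replaces two consecutive curves $(a,b)$ by $(b,D_ba)$. These moves generate *Hurwitz equivalence*. Two systems are *isomorphic* if they are Hurwitz equivalent after an orientation preserving diffeomorphism of the surfaces. A cyclic permutation of a system is isomorphic to it. Isomorphism classes of systems correspond to Lefschetz fibrations over the disk whose fibers have no closed components.

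A *distinguished basis* of a singularity is the system of vanishing cycles of a morsification along a distinguished system of paths [AGV]. Its members are curves, not only homology classes. The distinguished bases form one Hurwitz class, and their product is the geometric monodromy. We write $F_{d,n}$ and $T_{d,n}$ for the Milnor fiber and the monodromy of $y^d+x^n$.

**Theorem 1.** *Let $F$ and $T$ be the Milnor fiber and the geometric monodromy of an isolated plane curve singularity of multiplicity $d$. There are, for all large $N$, an embedding $F\subset F_{d,N}$ and a system $C_N$ on $F_{d,N}$ with the following property. A system $E$ on $F$ has product $T$ if and only if $(E,C_N)$ is a distinguished basis of $y^d+x^N$ for all sufficiently large $N$.*

The embedding and $C_N$ come from an adjacency of singularities and do not depend on $E$. How large $N$ must be depends on $E$.

A *plumbing* attaches a handle of index one to $F$ and appends to the system a curve crossing the cocore of this handle once. On fibered links it is the plumbing of a positive Hopf band. It does not change the total space of the Lefschetz fibration. The curves added by successive plumbings form a *plumbing sequence*.

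**Theorem 2.** *Let $F$ and $T$ be the fiber and the monodromy of a fibered link in $S^3$, and let $E_1,\dots,E_m$, $m\ge1$, be positive factorizations of $T$. There are a singularity $y^d+x^N$ and a plumbing sequence $C$, leading from $F$ to $F_{d,N}$, such that every $(E_i,C)$ is a distinguished basis of this singularity. In particular the systems $(E_i,C)$ are Hurwitz equivalent.*

The proofs are given in Sections 4 and 6.

**Problem.** Is every positive factorization of the monodromy of a plane curve singularity a distinguished basis of that same singularity?

## 3. Smooth families of polynomials

A *family* is a map $f:\mathbb C^2\to\mathbb C$ of the form
$$f(x,y)=y^d+a_2(x)y^{d-2}+\dots+a_d(x),\qquad a_j\in C^\infty(\mathbb C,\mathbb C),$$
which equals $y^d+Q(x)$ for $|x|\ge R$. Here $R$ is some constant and $Q$ is a nonconstant polynomial with positive leading coefficient. A point is *polar* if $\partial f/\partial y=0$, and *critical* if $df$ is not surjective. Critical points are polar. A *Lefschetz point* is a point where $df=0$ and where the quadratic part of $f$ is a nondegenerate complex quadratic form in some oriented coordinates.

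A family is *admissible* if each critical point is a Lefschetz point or has a neighborhood on which $f$ is holomorphic. A *deformation* is a piecewise smooth path of admissible families, with $R$ and $\deg Q$ fixed, in which these conditions hold locally uniformly. That is, a critical point either moves smoothly as a Lefschetz point, or has a neighborhood on which all nearby members of the path are holomorphic.

Cut off the higher order terms at the Lefschetz points, and morsify the other critical points. This gives a Lefschetz fibration. For large $t>0$, the part of the fiber $f=t$ over $|x|\le R$ consists of $d$ disks, and the rest is the same as for $y^d+Q(x)$. So this fiber is identified, canonically up to isotopy, with the interior of $F_{d,n}$, where $n=\deg Q$. The vanishing cycles define a Hurwitz class $[f]$ of systems on $F_{d,n}$, which is constant in deformations. For $f=y^d+Q(x)$ it is the class of distinguished bases.

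**Proposition 1.** *Let $E$ be a positive factorization of $T_{d,n}$. There is an admissible family $f$ with $Q=x^n$ and $E\in[f]$, all of whose critical points are Lefschetz points. Its coefficients can be taken holomorphic near the $x$-coordinates of the critical points.*

**Proof.** *An almost complex surface.* Put $f_0=y^d+x^n$. Blow up $\mathbb P^1\times\mathbb P^1$ over $(\infty,\infty)$ until $f_0$ becomes a morphism to $\mathbb P^1$. Remove the piece $\{|f_0|\le r,\ |x|\le R\}$, where $R\gg r$, and insert the Lefschetz fibration $X_E$ with vanishing cycles $E$. This is possible because the product of $E$ is $T_{d,n}$. We obtain a closed manifold $X$ and a map $f:X\to\mathbb P^1$. Extend the complex structure of $X\setminus X_E$ to an almost complex structure $J$ for which $f$ is holomorphic.

The construction of Thurston and Gompf [Go] gives a symplectic form taming $J$, as follows. The usual primitive $\lambda_0$ on $\mathbb C^2$ of the product Fubini–Study form is positive along the boundary circles of the fibers of $X_E$. Every irreducible component of such a fiber has boundary. Hence near each fiber $\lambda_0$ extends to a form whose differential is positive on the fiber and tames $J$ at its node. Patch these extensions by a partition of unity on the base. We get a closed form $\omega$ on $X$ which is Kähler outside $X_E$ and tames $J$ on $\ker df$. Then $\omega+Kf^*\omega_{\mathbb P^1}$ tames $J$ for large $K$.

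*A ruling.* Let $\Phi$ be the total transform of $\{x=\infty\}$ and $H$ the proper transform of $\{y=\infty\}$. The curves $L_c=\{x=c\}$, $|c|>R$, are embedded $J$-spheres of square zero. Consider a connected, possibly reducible, $J$-curve of genus zero in their class. If it meets $\{|x|>R\}$, then by positivity of intersections it is some $L_c$ or lies in $\Phi$. Otherwise it does not contain $H$. Its intersection number with $H$ is one, so exactly one component meets $H$, and this component is simple. On any other component $f$ would be finite, hence constant. This is impossible, since the fibers in $X\setminus(H\cup\Phi)$ have no closed components. So the curve is irreducible, and it is embedded by adjunction.

The deformations of an embedded $J$-sphere of square zero foliate a neighborhood of it, for every $J$ [Gr], [M], [HLS]. Together with Gromov compactness, this shows that these spheres foliate $X\setminus\Phi$. Each leaf meets $H$ once, transversally. Label it by the $x$-coordinate of this point.

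A leaf minus its point on $H$ is a copy of $\mathbb C$, on which $f$ is holomorphic with a pole of order $d$ at infinity. It has a unique affine coordinate, asymptotic to $y$, in which $f$ has no term of degree $d-1$. This coordinate depends smoothly on the leaf, and we call it $y$ again. In the new coordinates $f$ is a family. Nothing has changed over $|x|>R$, and the remaining part of a distant fiber consists of disks. Therefore $E\in[f]$.

*Holomorphic coefficients.* Suppose there is a critical point over, say, $x=0$. Let $k_1,k_2,\dots$ be the multiplicities of the roots of $\partial_yf(0,y)$. By versality, the monic polynomials without term $y^{d-1}$ near $f(0,\cdot)$ are parametrized biholomorphically by the product of the bases of the miniversal unfoldings of the singularities $A_{k_i}$. So we may modify each factor separately. A factor is a monic polynomial $h(x,\eta)$ of degree $k_i+1$ in a local coordinate $\eta$, and we may translate $\eta$ freely. Put $z=(x,\eta)$.

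Suppose first that $z=0$ is not critical. The derivative of $h$ in $x$ preserves orientation, because $f$ is $J$-holomorphic. Compose $h$ with an isotopy of the $x$-plane, fixing $0$ and with small support, which makes this derivative complex linear. Then
$$h=h_0+O(|x||z|),\qquad h_0=h(0,\eta)+\alpha x,\quad\alpha\ne0 .$$
If $z=0$ is critical, such an isotopy and a translation of $\eta$ by a real linear function of $x$ make both coordinates $J$-linear at $0$. Then
$$h=h_0+O(|x||z|^2),\qquad h_0=h(0,\eta)+\alpha x^2+\beta x\eta,$$
with nondegenerate quadratic part.

In both cases cut off $h-h_0$ by a function of $|x|/\epsilon$. The change of derivative is $O(|z|)$, respectively $O(|z|^2)$, uniformly in $\epsilon$. The least singular value of $dh_0$ is bounded below by a constant, respectively by a constant times $|z|$. The polar points concerned tend to $0$ with $\epsilon$. So no new critical point appears, and we have deformed $f$ as required. ∎

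For $u,v\in\mathbb C$ put $\det(u,v)=\operatorname{Im}(\bar uv)$. Let $\sigma+i\theta$ be a conformal coordinate on part of the $x$-plane. For an admissible family we have
$$\det(\partial_\sigma f,\partial_\theta f)>0\quad\text{at every polar point that is not critical.}\tag{1}$$
Indeed, the determinant is nonzero there. Follow the root of $\partial f/\partial y$ along a ray of the $x$-plane which, after its origin, avoids the projections of the finitely many critical points. The sign does not change, and far out it is positive.

The inequality (1) is linear in $\partial_\sigma f$. This gives the following lemma.

**Lemma 1.** *Suppose that an admissible family $f$ has no critical point over a compact part $K$ of the curve $\sigma=0$. Let $g=y^d+b_2y^{d-2}+\dots+b_d$ have holomorphic coefficients near $K$ and agree with $f$ for $\sigma=0$. Let $\rho(\sigma)\in[0,1]$ equal $1$ near $0$, vanish for $|\sigma|\ge\delta$, and satisfy $|\sigma\rho'|\le\delta$. Let $\tau(\theta)\in[0,1]$ be smooth. For small $\delta$, the map*
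$$f+\tau(\theta)\rho(\sigma)(g-f)$$
*has no critical point over the strip $|\sigma|\le\delta$ along $K$. The bound on $\delta$ is uniform in compact smooth families of the data $f,g,\tau$.*

Such a function $\rho$ exists for every $\delta$, since $\int_0 d\sigma/\sigma$ diverges.

**Proof.** We have $g-f=\sigma(\partial_\sigma g-\partial_\sigma f)+O(\sigma^2)$, and $\partial_\sigma g=-i\partial_\theta f$ on the curve. As $\delta\to0$, the polar points of the new map over the strip approach polar points of $f$ over $K$. Up to errors tending to zero, its derivatives in $\sigma$ and $\theta$ there are
$$(1-\tau\rho)\,\partial_\sigma f+\tau\rho\,(-i\partial_\theta f)\qquad\text{and}\qquad\partial_\theta f .$$
Their determinant is $(1-\tau\rho)\det(\partial_\sigma f,\partial_\theta f)+\tau\rho\,|\partial_\theta f|^2$. By (1) and compactness it has a positive lower bound. ∎

## 4. Sweeping with Chebyshev polynomials. Proof of Theorem 1

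For $N>n$ and small $\epsilon>0$, the polynomial $y^d+x^n+\epsilon x^N$ has the singularity $y^d+x^n$ at the origin. Its other critical values are very large. This gives an embedding $F_{d,n}\subset F_{d,N}$. Morsify the other critical points and fix paths to their values. Let $C_{n,N}$ be the resulting system, which completes each distinguished basis of $y^d+x^n$ to one of $y^d+x^N$.

**Proposition 2.** *If $E$ is a positive factorization of $T_{d,n}$, then $(E,C_{n,N})$ is a distinguished basis of $y^d+x^N$ for all large $N$.*

**Proof.** Take $f$ from Proposition 1, and put $f_0=y^d+x^n$.

*Step 1: the family becomes a polynomial near $[-1,1]$.* Let $x_j$ be the projections of the critical points. After a compactly supported isotopy of the $x$-plane which is a translation near each $x_j$, they lie in $(-1,1)$. Choose small disjoint closed disks $\Delta_j$ around them, near which the coefficients are holomorphic.

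Apply Mergelyan's theorem on $[-2,2]\cup\bigcup\Delta_j$ to the derivatives of the coefficients in the real direction, and integrate. We obtain a polynomial $g(x,y)$ whose coefficients are arbitrarily $C^1$-close to those of $f$, both on the disks and along the segment. By a small correction they have the same $2$-jets at the $x_j$.

A $C^1$-small deformation, holomorphic over the disks of half the radius, makes $f$ equal to $g$ over these smaller disks and over $[-2,2]$. The critical points do not change. Now apply Lemma 1 along the segment, away from the $x_j$, with $\tau=1$ on $[-\frac32,\frac32]$ and $\tau=0$ near $\pm2$. Near the $x_j$ nothing is modified. Thus $f$ is deformed to a family which equals $g$ over a neighborhood of $[-1,1]$.

*Step 2: a moving holomorphic annulus.* Write $x=\cosh z$, with $z=\sigma+i\theta$, $\sigma\ge0$ and $\theta\in\mathbb R/2\pi\mathbb Z$. The curves $\sigma=s$ are confocal ellipses, and all critical points lie over $\sigma=0$. Choose $0<s_0<s_1$ such that $f=g$ for $\sigma\le2s_0$ and $f=f_0$ for $\sigma\ge s_1-1$.

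Truncate the Fourier series of the coefficients in $\theta$ at a high order $M$. This is a $C^1$-small change. It does nothing in the two regions where $f$ is a polynomial. So we may assume
$$f=\sum_{|k|\le M}u_k(\sigma,y)\,e^{ik\theta}.$$
For $s\in[s_0,s_1]$ put
$$g_s=\sum_{|k|\le M}u_k(s,y)\,e^{k(z-s)},\qquad f^s=f+\rho(\sigma-s)(g_s-f).$$
By Lemma 1 we can choose one function $\rho$, with $\delta<\min(s_0,1)$, such that no $f^s$ has a critical point over $\sigma>0$. Fix $\kappa>0$ such that $\rho=1$ on $[-2\kappa,2\kappa]$. Then $f^s$ is holomorphic for $|\sigma-s|\le2\kappa$. Moreover $f^{s_0}=f^{s_1}=f$.

*Step 3: the sweep.* Consider the normalized Chebyshev polynomial
$$q_s(x)=\frac{\cosh Nz}{\cosh Ns}.$$
It has degree $N$ in $x$ and positive leading coefficient. As $N\to\infty$ the following hold, uniformly in $s\in[s_0,s_1]$.

(i) On $\sigma\le s-\kappa/2$, the polynomial $q_s$ tends to zero in the $C^1$ norm.

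(ii) On $\sigma\ge s+\kappa$ we have $|dq_s/dz|\ge\frac N4e^{N(\sigma-s)}$. This dominates the derivatives in $\sigma$ and $\theta$ of $f^s$ at its polar points, which are $O(e^{n\sigma})$. The same is true with $f^s$ replaced by any convex combination of $f$ and $f_0$.

Let $\chi$ be a smooth function equal to $0$ on $(-\infty,-2\kappa]$ and to $1$ on $[-\kappa,\infty)$. Put
$$G_s=f^s+\chi(\sigma-s)\,q_s(x).$$
The added term does not depend on $y$, so it does not move the polar points. By (i) and (ii), for large $N$ the critical points of $G_s$ lie over $\sigma=0$ or over $s-\kappa/2<\sigma<s+\kappa$. Near both sets $G_s$ is holomorphic. So $s\mapsto G_s$ is a deformation.

At both ends, (i) allows us to deform $\chi$ to the constant $1$. Hence
$$[f+q_{s_1}]=[f+q_{s_0}].$$
The families $(1-\lambda)f+\lambda f_0+q_{s_0}$, $0\le\lambda\le1$, are holomorphic for $\sigma\le2s_0$. By (ii) they have no critical point elsewhere. Therefore $[f+q_{s_0}]=[f_0+q_{s_0}]$, which is the class of distinguished bases of $y^d+x^N$.

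By (i), $q_{s_1}$ is $C^1$-small on the compact region where $f$ fails to be holomorphic, and $f$ has no critical point over this region. So the straight path from $q_{s_1}$ to $\epsilon x^N$ gives a deformation for small $\epsilon>0$. We conclude that $[f+\epsilon x^N]$ is the class of distinguished bases.

*Step 4: the vanishing cycles.* Let $f=f_0$ for $|x|\ge R$. Choose $r$ much larger than the values of $|f|$ and $|f_0|$ at their polar points over $|x|\le R$, and let $\epsilon$ be small. Over $|t|\le r$, the vanishing cycles of $f+\epsilon x^N$ are those of $f$, placed in $F_{d,n}\subset F_{d,N}$. For suitable paths they form $E$. Over $|t|\ge r$, the maps $f+\epsilon x^N$ and $f_0+\epsilon x^N$ coincide outside $d$ disks in each fiber. So they have the same vanishing cycles $C_{n,N}$ there. Thus $(E,C_{n,N})\in[f+\epsilon x^N]$. ∎

**Proof of Theorem 1.** In generic linear coordinates the germ is an unfolding, with parameter $x$, of a singularity $A_{d-1}$ in $y$. By versality and finite determinacy it is right equivalent to the germ at $0$ of
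$$y^d+a_2(x)y^{d-2}+\dots+a_d(x)+x^n,$$
where the $a_j$ are polynomials and $n$ is as large as we please. Take $n$ so large that all terms other than $y^d+x^n$ have lower weight. After rescaling, this polynomial is a small deformation of $y^d+x^n$. So $F\subset F_{d,n}$, and a distinguished basis $B$ of the germ extends to a distinguished basis $(B,C')$ of $y^d+x^n$. In particular $H_1(F)$ injects into $H_1(F_{d,n})$. Put $C_N=(C',C_{n,N})$.

If $E$ has product $T$, then $(E,C')$ is a positive factorization of $T_{d,n}$, and Proposition 2 applies.

Conversely, if $(E,C_N)$ is distinguished, then $E$ and $B$ have the same product on $F_{d,N}$. Since $H_1(F)$ injects, every component of the complement of $F$ reaches the boundary of $F_{d,N}$. So the mapping class group of $F$ injects into that of $F_{d,N}$ [FM, §3.6], and $E$ has product $T$. ∎

## 5. An example of global geometric monodromy

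Consider $f=(y^2-p(x))^2+\epsilon x$, where $p$ is monic of degree five and $\epsilon\ne0$. Put $w=y^2-p(x)$. The fiber $f=t$ is the hyperelliptic curve
$$y^2=w+p\big((t-w^2)/\epsilon\big).$$
The right side has degree ten in $w$, with leading coefficient independent of $t$. So the smooth fibers have genus four and two ends, and no critical value comes from infinity. The monodromy at infinity $T$ is that of a fibered link in $S^3$. It is a product of nine right Dehn twists, and up to isomorphism this system does not depend on $p$ and $\epsilon$. The hyperelliptic involution $y\mapsto-y$ preserves every vanishing cycle.

**Theorem 3.** *The monodromy at infinity of $(y^2-x^5)^2+x$ has infinitely many pairwise nonisomorphic positive factorizations $E_0,E_1,E_2,\dots$, each of length nine.*

We conjugate a part of the factorization, a device discussed in [Au]. The part used is a version of the relation of Matsumoto, Cadavid and Korkmaz [K]. Its role was suggested by the branched covers of degree two in [CHS]. The use of the Johnson homomorphism follows Lee and Serván [LS].

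**Proof.** Let $p$ have real roots $x_1<\dots<x_5$, and let its critical value between $x_1$ and $x_2$ be the one of smallest modulus. For large $M$ put $\Sigma=\{w=0,\ |x|\le M\}$. This surface has genus two and one boundary component. Trivialize the bundle $w:\{|w|\le2\delta,\ |x|\le M\}\to\{|w|\le2\delta\}$ for a small $\delta$, and take $0<\epsilon\ll\delta^2$.

The critical points of $f$ are given by $y=0$ and $2pp'+\epsilon=0$. Five critical values are close to the numbers $\epsilon x_i$. The other four lie outside the circle $|t|=\delta^2$. On the fiber $F$ over $\delta^2$ we get a system
$$E_0=(a_1,\dots,a_5,c_1,\dots,c_4).$$

For $|t|=\delta^2$, the part $|x|\le M$ of the fiber has two components, on which $w$ is close to $\pm\sqrt t$. The trivialization identifies both with $\Sigma$. In $F$ we call them $\Sigma_+$ and $\Sigma_-$. The monodromy $D_{a_5}\cdots D_{a_1}$ along this circle exchanges them and respects the identifications. Let $\psi$ be a mapping class of $\Sigma$, and let $\Psi$ act as $\psi$ on both copies and as the identity elsewhere. Then $\Psi$ commutes with $D_{a_5}\cdots D_{a_1}$. Hence
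$$E_k=(\Psi^ka_1,\dots,\Psi^ka_5,\,c_1,\dots,c_4)$$
is a positive factorization of $T$.

Take the two real paths from $\delta^2$ to the neighboring critical values among our paths. The one to the left gives a curve $a$ among the $a_i$, which meets each copy of $\Sigma$ in the arc over $[x_5,M]$. The one to the right gives a curve $c$ among the $c_j$. It lies over $[x_1,x_2]$ in one copy, which we may call $\Sigma_+$. So $a$ and $c$ are disjoint.

Let $\gamma,u,v,\alpha\in H_1(\Sigma)$ be the classes over $[x_1,x_2]$, $[x_2,x_3]$, $[x_4,x_5]$ and $[x_5,\infty]$, the last taken in the closed surface. They form a symplectic basis with dual pairs $(\gamma,u)$ and $(\alpha,v)$. Their copies in $\Sigma_\pm$ form a symplectic basis of the homology $H$ of the closed fiber $\bar F$. We have $[c]=\gamma_+$ and $[a]=\alpha_+\pm\alpha_-$.

We use the following facts from [J]. The Johnson homomorphism $j$ maps the Torelli group $\mathcal I$ of $\bar F$ equivariantly to the free abelian group $U=\Lambda^3H/(H\wedge\Omega)$, where $\Omega$ is the symplectic bivector. For $\Sigma$ it maps the Torelli group onto $\Lambda^3H_1(\Sigma)$. It is natural under inclusions. Choose $\psi$ in the Torelli group of $\Sigma$ with image $u\wedge v\wedge\alpha$.

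Let $G_k$ be the group of mapping classes of $\bar F$ generated by the twists of $E_k$. Its conjugacy class is an invariant of the isomorphism class of $E_k$. The hyperelliptic involution commutes with $G_0$ and acts on $U$ by $-1$. So $j(G_0\cap\mathcal I)=0$.

Let $k\ge1$. The normal subgroup $j^{-1}(kU)$ contains $\Psi^k$, so $G_k$ and $G_0$ agree modulo this subgroup. Therefore $j(G_k\cap\mathcal I)\subset kU$. On the other hand, the commutator of $D_c$ and $\Psi^kD_a\Psi^{-k}$ belongs to $G_k\cap\mathcal I$. Since $D_a$ and $D_c$ commute, its image is
$$k\,(D_c-1)(1-D_a)\,j(\Psi)=\pm k\,[c]\wedge[a]\wedge\alpha_+=\pm k\,\gamma_+\wedge\alpha_-\wedge\alpha_+ .$$
The element $\gamma_+\wedge\alpha_-\wedge\alpha_+$ is primitive in $U$, because this basis vector does not occur in $H\wedge\Omega$. So $k$ is the largest integer dividing $j(G_k\cap\mathcal I)$, and the $E_k$ are pairwise nonisomorphic. ∎

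With Theorem 2 this gives a statement about local singularities.

**Corollary.** *For every $m$ there is a plane curve singularity with $m$ distinguished bases which differ only in their first nine curves, and whose initial systems of nine curves are pairwise not Hurwitz equivalent.*

Indeed, a sequence of Hurwitz moves between two initial systems would take place inside the subsurface $F$.

## 6. Hopf plumbings and fibered links. Proof of Theorem 2

Write $L\preceq L'$ if the system $L'$ is isomorphic to $(L,C)$ for some plumbing sequence $C$. This relation is transitive. In a plumbing we may insert the new curve at any place in the list. Hurwitz moves carry it to the end, and they change it only by twists disjoint from the new cocore.

Following Rudolph [R2], call $(c_1,\dots,c_k)$ a *basket* if there are disjoint proper arcs $\beta_1,\dots,\beta_k$ cutting the surface to a disk, such that $c_i$ meets $\beta_i$ once and misses the other arcs. A basket is determined by an ordered family of $k$ chords of a disk.

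**Lemma 2.** *(a) A basket with $k\ge1$ curves is $\preceq$ a distinguished basis of $y^{2k}+x^{k+1}$.*

*(b) The system $C_{n,N}$ is Hurwitz equivalent to a plumbing sequence leading from $F_{d,n}$ to $F_{d,N}$.*

**Proof.** We describe Gabrielov's bases [Ga] as curves. Take a morsification $P(y)+Q(x)$, with $\deg P=d$, in which the critical values of $P$ are tiny. Choose distinguished paths for $Q$ from a base value $t$. Their thimbles form a tree in the $x$-plane, whose vertices are the roots of $Q=t$.

The fiber is a $d$-sheeted cover of the $x$-plane, branched only near these roots. So it consists of one disk for each vertex and $d$ bands for each edge. Near a critical point of $Q$ the function is $P(y)+\xi^2$ plus a constant. Its vanishing cycles are the doubles of the thimbles of $P$. Transport them back along the edge. We obtain a *row* of $d-1$ consecutive curves of the distinguished basis. Each runs through two of the $d$ bands of that edge and crosses the two adjacent disks in chords. These pairs of bands form a tree on the set of $d$ bands.

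Suppose that one of the two disks belongs to the surface built so far and the other does not. Then the row can be added by $d-1$ plumbings, beginning with any of its curves. The first handle consists of the new disk and two bands. Each further handle is one more band.

For (b), let $Q$ be a small morsification of $x^n+\epsilon x^N$, and grow its tree from the subtree belonging to $x^n$.

For (a), recall that the minimal factorizations of a cyclic permutation into transpositions form one Hurwitz class. So the tree of $Q$ can be chosen to be a star with $k$ edges. For the same reason each row can be chosen to contain the curve through any prescribed pair of bands. The boundary of the central disk covers a circle $d=2k$ times. It therefore splits into $2k$ intervals, each containing one band of every row. Match these intervals in cyclic order with the ends of the given chords. In the $i$-th row choose the curve through the two intervals of the $i$-th chord. These $k$ curves form the given basket, and the other curves are added by plumbings. ∎

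We need a way to subdivide a curve. Suppose that an oriented curve $c$ of a system runs once over a handle $h$, and that no other curve meets $h$. Let $\ell$ be an arc outside $h$ from a point of $c$ to the boundary, otherwise disjoint from $c$. It may cross other curves.

Assume that $\ell$ leaves $c$ to the left. Attach a handle $h'$ from the end of $\ell$ to the right side of $h$, and continue $\ell$ through $h'$ back to $c$. This gives a theta graph whose neighborhood is a torus with one hole. Its other two cycles are $c'$, which contains the part of $c$ from $h$ to the origin of $\ell$, and $c''$, which contains the rest. We have $[c]=[c']+[c'']$. The curve $c'$ crosses $c$ once, from right to left, so $D_{c'}c=c''$. A plumbing and a Hurwitz move thus give
$$c\ \longrightarrow\ (c,c')\ \longrightarrow\ (c',c'').$$
If $\ell$ leaves to the right, the mirror construction replaces $c$ by $(c'',c')$.

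Finally, slit the disk $h\cup h'$ from the free side of $h$ down along $h'$. It becomes two handles, one for $c'$ and one for $c''$, and no other curve meets them. We call the whole operation *subdivision along $\ell$*.

**Lemma 3.** *Every system obtained from the empty system on a disk by plumbings is $\preceq$ a basket.*

**Proof.** Suppose $(L,C)$ is isomorphic to a basket and $(L,c)$ is a plumbing of $L$. Attach the handles of $c$ and of $C$ at disjoint places. Then $(L,c)\preceq(L,c,C)$, and the latter is a single plumbing of a basket. By induction it suffices to treat this case.

Call the curves and arcs of the basket *old*. We will subdivide the added curve repeatedly. Each new curve has its own handle, which no other curve meets, and the cocores of all handles cut the surface to a disk. Call an intersection of a new curve with an old arc a *bad point*. We must remove the bad points.

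Suppose a curve $c$ has at least two bad points. On an old arc $\beta$ that it meets, take the point of $c$ nearest to an end of $\beta$. Subdivide $c$ along an arc parallel to this end segment, starting just before or just after the point. For one of the two choices both resulting curves receive bad points. The total number of bad points is unchanged. Repeating, we may assume that each curve has at most one.

Now let $\beta$ be an old arc with bad points, and let $b$ be its old curve. Among the new curves meeting $\beta$, let $c$ be the last one before $b$ in the cyclic order of the system. Choose a thin neighborhood $[-1,1]^2$ of $\beta=[-1,1]\times\{0\}$. Its vertical sides lie on the boundary of the surface, and the curves which meet it cross it vertically. Orient $c$ upward.

Subdivide $c$ along the horizontal arc going left at height $-\frac12$. Then subdivide the upper of the two resulting curves along the horizontal arc going right at height $\frac12$. Of the three curves replacing $c$, two miss $\beta$. The third, $e$, comes last among them, by the two ordering rules above. Outside its own handle, $e$ is an arc of the square from $(-1,-\frac12)$ to $(1,\frac12)$.

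By the choice of $c$, the curve $e$ is disjoint from all curves between it and $b$ in the cyclic order. Move it up to $b$, and replace $(e,b)$ by $(b,D_be)$. The arc of $D_be$ enters the square from the left at height $-\frac12$ and turns down along $b$. It follows $b$, returns from above, and leaves to the right at height $\frac12$. So it misses $\beta$. It misses the other old arcs because $b$ does. One bad point has disappeared, and induction finishes the proof. ∎

**Proof of Theorem 2.** A fibered link in $S^3$ whose monodromy is a product of right Dehn twists supports a Stein fillable contact structure [Gi]. This structure is tight, hence standard [El]. By Giroux's theorem, two open books supporting the same contact structure become isotopic after positive Hopf plumbings ([Gi], see also [BHH]).

Apply this to $(F,T)$ and the disk. There is a plumbing sequence $C_1$ such that the product of $(E_i,C_1)$, which does not depend on $i$, is also the product of a system $L$ obtained from the disk by plumbings. We may assume that $L$ is nonempty. By Lemmas 3 and 2(a), there is a plumbing sequence $C_2$ such that $(L,C_2)$ is a distinguished basis of some $y^d+x^n$, for a suitable identification of its surface with $F_{d,n}$.

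Each $(E_i,C_1,C_2)$ is then a positive factorization of $T_{d,n}$. By Proposition 2, for large $N$ all the systems $(E_i,C_1,C_2,C_{n,N})$ are distinguished bases of $y^d+x^N$. By Lemma 2(b) we may replace $C_{n,N}$ by a plumbing sequence $C_3$. Take $C=(C_1,C_2,C_3)$. ∎

**Remark.** Lemmas 2 and 3 and Giroux's theorem do not require a positive factorization of $T$. They show that a fibered link in $S^3$ supports the standard contact structure if and only if positive Hopf plumbings turn it into a positive torus link.
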